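\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,slashed}

\title{Tau Dipole Moments from Recoil Asymmetries and a Sum Rule in Polarized Photon Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $e^+e^-\to e^+e^-\tau^+\tau^-$ with both scattered leptons detected. The azimuthal angle $\varphi$ between them is sensitive to both $\tau$ dipole moments at first order, without $\tau$ reconstruction, spin analysis or absolute normalization. We derive the spin-summed dipole terms in closed form for arbitrary photon virtualities. For quasi-real photons, a weighted $\cos2\varphi$ asymmetry obeys the sum rule $\mathcal A=\frac{3}{11}+\frac{240}{121}\big(\Delta a_\tau+\frac{13\alpha}{72\pi}\big)$, which includes the complete $\mathcal O(\alpha)$ correction to the $\gamma\gamma$ process. This correction is $13/36$ of the value obtained by inserting the Schwinger term as a form factor. For the idealized Super Tau-Charm Facility (STCF) benchmark of earlier work, the statistical $2\sigma$ reach on $d_\tau$ improves from $2.8\times10^{-16}$ to $1.4\times10^{-17}\,e\,\mathrm{cm}$. The reach on $\Delta a_\tau$ improves from $5.8\times10^{-3}$ to $5.2\times10^{-3}$, and to $3.9\times10^{-3}$ if the $\tau$ plane is also used. With small-angle taggers, Belle~II would reach $|\Delta a_\tau|<5.8\times10^{-4}$ and $|d_\tau|<2.0\times10^{-18}\,e\,\mathrm{cm}$, four and six times below the latest photon-fusion projection for that machine. At FCC-ee the reach would be $5.2\times10^{-5}$ and $2.2\times10^{-19}\,e\,\mathrm{cm}$.
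\end{abstract}

\section{Introduction}

The magnetic and electric dipole moments (MDM and EDM) of a lepton test the loop structure of the Standard Model (SM) and its $CP$ symmetry. Heavy new physics is expected to affect them most strongly for the $\tau$~\cite{Giudice}, whose moments have to be extracted from pair production~\cite{Belle,CMS}. Photon fusion does this with almost real photons~\cite{Cornet}, and these photons are linearly polarized even when the beams are not~\cite{Budnev}. Refs.~\cite{Shao,Xu} used this polarization through the angle between the total and relative transverse momenta of the pair, $\bm q_\perp$ and $\bm P_\perp$. For the STCF they projected $-4.6\times10^{-3}<a_\tau<7.0\times10^{-3}$ and $|d_\tau|<2.8\times10^{-16}\,e\,\mathrm{cm}$ at $2\sigma$. That asymmetry is quadratic in $d_\tau$, and the neutrinos make $\bm q_\perp$ hard to measure. Ref.~\cite{Guo} recently combined one tagged lepton with $\tau$ spin correlations in the $\pi\pi$ channel. It found statistical errors of $1.2\times10^{-3}$ and $6.3\times10^{-18}\,e\,\mathrm{cm}$ at Belle~II. For FCC-ee, Ref.~\cite{Buttazzo} projects $|\Delta a_\tau|<2.8\times10^{-5}$ and $|d_\tau|<2.5\times10^{-18}\,e\,\mathrm{cm}$ at 95\% CL from absolute rates. Once the precision reaches the Schwinger term, the SM reference also needs care, because one $\tau$ line at each vertex is off shell~\cite{Dittmaier}.

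In this work, we use the azimuthal angle between the two recoil leptons. Several ingredients are known. The $\cos2\varphi$ correlation of double-tagged events goes back to early two-photon physics~\cite{Budnev}, and the MDM term for real photons is contained in Ref.~\cite{Shao}. Choi and Hagiwara found the EDM term for top quarks produced by polarized laser photons~\cite{Choi}, and the azimuth of tagged protons has been proposed as a $CP$ analyzer for scalar resonances~\cite{Chang}. We add a closed expression for the dipole terms at any virtuality and a self-normalized measurement of both $\tau$ moments. We also construct an observable whose $\mathcal O(\alpha)$ SM value follows exactly from light-by-light sum rules~\cite{PV} and the two-loop Euler--Heisenberg Lagrangian~\cite{Ritus}. We then evaluate the statistical reach at three colliders.

\section{Dipole terms in photon fusion at arbitrary virtuality}

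Consider $e^+(l_1)+e^-(l_2)\to e^+(l_1')+e^-(l_2')+\tau^+(p_1)+\tau^-(p_2)$, with photon momenta $k_i=l_i-l_i'$, virtualities $Q_i^2=-k_i^2$, and $s=(k_1+k_2)^2$. We write $m\equiv m_\tau$. A photon of incoming momentum $k$ couples through
\begin{align}
\Gamma^\mu=\gamma^\mu+(iF_2+F_3\gamma_5)\frac{\sigma^{\mu\nu}k_\nu}{2m},\qquad F_2=\Delta a_\tau\equiv a_\tau-a_\tau^{\rm SM},\qquad F_3=\frac{2m\,d_\tau}{e}.
\end{align}
The constants $F_{2,3}$ are the real coefficients of local dipole operators, and we work to first order in them. QED loops are treated separately in Section~\ref{sec:sum}. The tensor of an unpolarized beam lepton is real, symmetric and transverse to $k_i$. It is therefore a linear combination of products $\varepsilon_i^\mu\varepsilon_i^\nu$ of real vectors with $\varepsilon_i\cdot k_i=0$, and it suffices to square the amplitude for such vectors.

Let $\mathcal F_i=\slashed k_i\slashed\varepsilon_i$ and $D_i=m^2-(p_2-k_i)^2$, so that $D_1+D_2=2k_1\cdot k_2$. The vertex is $\slashed\varepsilon_i+(\lambda-1)\mathcal F_i/2m$ with $\lambda=1+F_2-iF_3\gamma_5$. For the diagram with internal momentum $q=p_2-k_1$, the Dirac equation gives
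\begin{align}
\bar u\,\slashed\varepsilon_1(\slashed q+m)=\bar u\,(2p_2\cdot\varepsilon_1+\mathcal F_1),\qquad
(\slashed q+m)\slashed\varepsilon_2\,v=(\mathcal F_2-2p_1\cdot\varepsilon_2)\,v .
\label{eq:dirac}
\end{align}
In the term without dipoles we substitute $\slashed q+m=[(\slashed q+m)^2+D_1]/2m$, as in the second-order formalism for fermions~\cite{Morgan}. The dipole terms then amount to the replacement $\mathcal F_i\to\lambda\mathcal F_i$. Adding the crossed diagram gives, up to a phase,
\begin{align}
\mathcal M=\frac{e^2}{2m}\,\bar uXv,\qquad
X=S+\lambda\,(J_1\mathcal F_2+J_2\mathcal F_1)+\lambda^2\Big(\frac{\mathcal F_1\mathcal F_2}{D_1}+\frac{\mathcal F_2\mathcal F_1}{D_2}\Big),
\end{align}
where
\begin{gather}
S=2\varepsilon_1\cdot\varepsilon_2-\frac{4(p_2\cdot\varepsilon_1)(p_1\cdot\varepsilon_2)}{D_1}-\frac{4(p_2\cdot\varepsilon_2)(p_1\cdot\varepsilon_1)}{D_2},\notag\\
J_1=\frac{2p_2\cdot\varepsilon_1}{D_1}-\frac{2p_1\cdot\varepsilon_1}{D_2},\qquad
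J_2=\frac{2p_2\cdot\varepsilon_2}{D_2}-\frac{2p_1\cdot\varepsilon_2}{D_1}.
\end{gather}

The spin sum reduces to a $2\times2$ determinant. Let $X_0$ and $X_0'$ denote $X$ and $\partial X/\partial\lambda$ at $\lambda=1$. Equation~\eqref{eq:dirac} and the identity $(\slashed q+m)\gamma_5(\slashed q+m)=D_1\gamma_5$ imply
\begin{align}
\bar u\,\big[(2p_2\cdot\varepsilon_1+\mathcal F_1)(\mathcal F_2-2p_1\cdot\varepsilon_2)/D_1+\slashed\varepsilon_1\slashed\varepsilon_2\big]\gamma_5\,v=0 ,
\end{align}
and likewise for the crossed diagram. Hence $\bar uX_0v=2\bar uX_0P_Rv=2\bar uX_0P_Lv$. In every product of amplitudes we may therefore pair opposite chiralities. For any $Z$ that is even in the Dirac matrices,
\begin{align}
\sum_{\rm spins}(\bar uZP_Rv)(\bar uX_0P_Lv)^*=-m^2\,\mathrm{Tr}\,[P_RZ\bar X_0],\qquad \bar X_0=\gamma^0X_0^\dagger\gamma^0 .
\label{eq:trace}
\end{align}
Now treat $\lambda$ as a number. On right-handed spinors $\mathcal F_i=\bm f_i\cdot\bm\sigma$, so that $X=X_s+\bm X_v\cdot\bm\sigma$. Since $\bar{\mathcal F}_i=-\mathcal F_i$, the barred matrix is $X_s-\bm X_v\cdot\bm\sigma$. With $\mathcal D(\lambda)=X_s^2-\bm X_v^2$, the trace in Eq.~\eqref{eq:trace} equals $2\mathcal D(1)$ for $Z=X_0$ and $\mathcal D'(1)$ for $Z=X_0'$. The left-handed traces are the complex conjugates, and so
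\begin{align}
\sum_{\rm spins}|\mathcal M|^2=-2e^4\Big\{\mathcal D(1)+\mathrm{Re}\big[(F_2-iF_3)\,\mathcal D'(1)\big]\Big\}.
\end{align}
To evaluate $\mathcal D$, we use $\bm f_i^2=Q_i^2\varepsilon_i^2$ and define
\begin{gather}
\chi=\bm f_1\cdot\bm f_2=\tfrac12\mathrm{Tr}[P_R\mathcal F_1\mathcal F_2],\qquad
\mathrm{Re}\,\chi=(k_1\cdot\varepsilon_2)(k_2\cdot\varepsilon_1)-(k_1\cdot k_2)(\varepsilon_1\cdot\varepsilon_2),\notag\\
U=J_1^2\bm f_2^2+J_2^2\bm f_1^2,\qquad V=(D_1^{-1}-D_2^{-1})^2\bm f_1^2\bm f_2^2 .
\end{gather}
Momentum conservation gives $S\,(D_1^{-1}+D_2^{-1})-J_1J_2=-4\,\mathrm{Re}\,\chi/(D_1D_2)$. With this identity,
\begin{align}
\mathcal D(\lambda)=S^2-\lambda^2\Big(\frac{8\chi\,\mathrm{Re}\,\chi}{D_1D_2}+U\Big)+\lambda^4\Big(\frac{4\chi^2}{D_1D_2}+V\Big),
\end{align}
and we obtain
\begin{align}
\frac{1}{2e^4}\sum_{\rm spins}|\mathcal M|^2=\frac{4|\chi|^2}{D_1D_2}-S^2+U-V
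+F_2\Big[\frac{16(\mathrm{Im}\,\chi)^2}{D_1D_2}+2U-4V\Big]
-F_3\,\frac{16\,\mathrm{Re}\,\chi\;\mathrm{Im}\,\chi}{D_1D_2}.
\label{eq:master}
\end{align}
This holds for any virtualities and includes longitudinal photons. Notice that $\chi$ does not involve the $\tau$ momenta, which enter the EDM term only through the positive factor $1/(D_1D_2)$. The EDM term therefore survives integration over the $\tau$ directions.

\section{Azimuthal asymmetries of the recoil leptons in the quasi-real limit}

For $m_e^2\ll Q_i^2\ll m^2$, a photon with energy fraction $x_i$ has the distribution $\frac{\alpha}{2\pi}g(x_i)\frac{\mathrm dx_i}{x_i}\frac{\mathrm dQ_i^2}{Q_i^2}$. It is linearly polarized along $\bm k_{i\perp}$ with degree $\xi_i$, where~\cite{Budnev,Shao}
\begin{align}
g(x)=1+(1-x)^2,\qquad \xi_i=\frac{2(1-x_i)}{g(x_i)} .
\end{align}
We measure azimuths about $\bm k_1$. Let $\phi_i$ and $\phi_P$ be those of $\bm k_{i\perp}$ and $\bm P_\perp$, and set $\psi_i=\phi_i-\phi_P$. The difference $\varphi=\phi_1-\phi_2$ is the angle between the recoil leptons. In terms of the $\tau$ velocity $\beta$ and polar angle $\theta$ in the $\gamma\gamma$ frame, we define
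\begin{align}
\delta=1-\beta^2=\frac{4m^2}{s},\qquad u=\beta\cos\theta,\qquad \Delta=1-u^2,\qquad w=1-\frac{\delta}{\Delta}=\frac{\bm P_\perp^2}{\bm P_\perp^2+m^2}.
\end{align}
For real photons polarized along $\phi_i$ we have $U=V=0$, $D_1D_2=s^2\Delta/4$, $\chi=\frac s2e^{-i\varphi}$ and $S=-2[(1-w)\cos\varphi-w\cos(\psi_1+\psi_2)]$. Partial polarization multiplies each second harmonic in $\phi_i$ by $\xi_i$. With $\sigma_0=\pi\alpha^2/2m^2$, Eq.~\eqref{eq:master} becomes
\begin{align}
\frac{1}{\sigma_0\delta}\frac{\mathrm d\sigma_{\gamma\gamma}}{\mathrm du}
={}&\frac2\Delta-(1-w)^2-w^2+2w(1-w)(\xi_1\cos2\psi_1+\xi_2\cos2\psi_2)\notag\\
&-\xi_1\xi_2\big[(1-w)^2\cos2\varphi+w^2\cos2(\psi_1+\psi_2)\big]\notag\\
&+\frac4\Delta\big[F_2(1-\xi_1\xi_2\cos2\varphi)+F_3\,\xi_1\xi_2\sin2\varphi\big].
\label{eq:real}
\end{align}
The SM and $F_2$ terms agree with Eqs.~(9)--(12) of Ref.~\cite{Shao}, and the $F_3$ term has the structure found in Ref.~\cite{Choi}. Integrating over $\bm k_{1,2\perp}$ at fixed $\bm q_\perp$, as in Refs.~\cite{Shao,Xu}, removes the $F_3$ term, since it is odd under reflection about $\bm q_\perp$. Resolving the two recoils retains it. Being odd under reflection, the $\sin2\varphi$ harmonic receives no contribution from QED or QCD at any order. Moreover, both dipole terms vanish for fully polarized photons at $\varphi=0$. Events with parallel polarizations thus normalize those with perpendicular ones within the same final state.

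We now integrate over $-\beta<u<\beta$. With $\Lambda=\ln[(1+\beta)/(1-\beta)]$, the constant, $\cos2\varphi$, $\cos2\psi_i$ and dipole terms give
\begin{gather}
n_0=(3-\beta^4)\Lambda-2\beta(2-\beta^2),\qquad n_c=\delta\,(\beta+\delta\Lambda/2),\notag\\
n_P=\delta\,[(1+\beta^2)\Lambda-2\beta],\qquad n_F=4\Lambda .
\end{gather}
The recoil energies determine $x_{1,2}=\sqrt z\,e^{\pm Y}$, where $z=s/S_{ee}$ and $\sqrt{S_{ee}}$ is the collider energy. Let $\Phi_0$, $\Phi_1$ and $\Phi_2$ be the integrals of $g(x_1)g(x_2)$ over $|Y|<Y_0$ with the weights $1$, $\xi_1$ and $\xi_1\xi_2$. Then
\begin{gather}
\Phi_2=8\big[(1+z)Y_0-2\sqrt z\sinh Y_0\big],\qquad
\Phi_1=\Phi_2+2z\big[\sinh2Y_0-2\sqrt z\sinh Y_0\big],\notag\\
\Phi_0=2\Phi_1-\Phi_2+2z^2Y_0 .
\end{gather}
For an integrated luminosity $\mathcal L$, a constant efficiency $\eta$, and a tagging range $L=\ln(Q^2_{\max}/Q^2_{\min})$ on each side, the event distribution is
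\begin{align}
\mathrm dN=K\,\Phi_0\,(n_0+F_2n_F)\,\big[1-A_c\cos2\varphi+A_s\sin2\varphi\big]\,\mathrm d\beta^2\,\frac{\mathrm d\varphi}{2\pi},\qquad
K=\eta\mathcal L\sigma_0\Big(\frac{\alpha L}{2\pi}\Big)^2 .
\label{eq:dN}
\end{align}
We propose to measure, in bins of $s$, the two recoil asymmetries
\begin{align}
A_c=-2\langle\cos2\varphi\rangle=\frac{\Phi_2}{\Phi_0}\,\frac{n_c+F_2n_F}{n_0+F_2n_F},\qquad
A_s=2\langle\sin2\varphi\rangle=\frac{\Phi_2}{\Phi_0}\,\frac{n_F}{n_0}\,F_3 .
\label{eq:asym}
\end{align}
They are independent of $K$, and the $\tau$ decay products serve only to identify the event. If the $\tau$ plane is also known, as assumed in Refs.~\cite{Shao,Xu}, there is a third asymmetry,
\begin{align}
A_P=\langle\cos2\psi_1+\cos2\psi_2\rangle=\frac{\Phi_1}{\Phi_0}\,\frac{n_P}{n_0+F_2n_F}.
\end{align}

\section{A sum rule with the complete $\mathcal O(\alpha)$ correction}
\label{sec:sum}

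QED loops shift $A_c$ by an amount comparable to that of the Schwinger term. For one weighting in $s$ this shift can be found exactly. Let $\sigma_\parallel$ and $\sigma_\perp$ be the cross sections for $\gamma\gamma\to\tau^+\tau^-(\gamma)$ with parallel and perpendicular real photons, and define
\begin{align}
I_{\parallel,\perp}=\int\frac{\mathrm ds}{s^2}\,\sigma_{\parallel,\perp}(s),\qquad
\mathcal A=\frac{I_\perp-I_\parallel}{I_\perp+I_\parallel}
=\frac{\sum_{\rm events}(-2\cos2\varphi)/(s\,\Phi_2)}{\sum_{\rm events}1/(s\,\Phi_0)} .
\label{eq:Adef}
\end{align}
The last form is the estimator that follows from Eq.~\eqref{eq:dN}. The tags measure $s$ as a missing mass, so it includes any photon radiated by the $\tau$ pair.

At tree level we use $\mathrm ds/s^2=\mathrm d\beta^2/4m^2$ and change variables to $(u,w)\in[-1,1]\times[0,1]$. Since $\mathrm d\beta^2\,\mathrm du=\Delta\,\mathrm dw\,\mathrm du$ and $\delta=\Delta(1-w)$, all integrands become polynomials:
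\begin{align}
\int\mathrm d\beta^2\,\delta\,\{n_0,n_c,n_F\}
&=\int\mathrm du\,\mathrm dw\,(1-w)\big\{2\Delta-\Delta^2[(1-w)^2+w^2],\ \Delta^2(1-w)^2,\ 4\Delta\big\}\notag\\
&=\Big\{\frac{44}{45},\ \frac{12}{45},\ \frac{120}{45}\Big\}.
\label{eq:moments}
\end{align}
From $\sigma_\parallel=\sigma_0\delta(n_0-n_c)$ and $\sigma_\perp=\sigma_0\delta(n_0+n_c+2F_2n_F)$ we find
\begin{align}
I_\parallel=\frac{\pi\alpha^2}{45m^4}\,4,\qquad I_\perp=\frac{\pi\alpha^2}{45m^4}\,(7+30F_2).
\label{eq:Itree}
\end{align}

The loop correction requires two published results. First, write the low-energy photon interaction as $c_1(F_{\mu\nu}F^{\mu\nu})^2+c_2(F_{\mu\nu}\tilde F^{\mu\nu})^2$. Analyticity, crossing and unitarity of the forward amplitude then give $c_1=I_\parallel/8\pi$ and $c_2=I_\perp/8\pi$~\cite{PV}. Second, a fermion of mass $m$ and unit charge contributes, through two loops~\cite{Ritus},
\begin{align}
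c_1=\frac{\alpha^2}{90m^4}\Big(1+\frac{40\alpha}{9\pi}\Big),\qquad
c_2=\frac{7\alpha^2}{360m^4}\Big(1+\frac{1315\alpha}{252\pi}\Big).
\label{eq:ritus}
\end{align}
The dispersion relation holds order by order for the gauge-invariant set of diagrams with one closed $\tau$ loop. Through order $\alpha^3$, the only cuts of these diagrams are $\tau^+\tau^-$ and $\tau^+\tau^-\gamma$. Equation~\eqref{eq:ritus} therefore gives the full $\mathcal O(\alpha)$ correction to $I_{\parallel,\perp}$, including vertex, box, Coulomb and real-emission terms. Its leading terms agree with Eq.~\eqref{eq:Itree}. Using $\frac{1315}{252}-\frac{40}{9}=\frac{65}{84}$, we arrive at
\begin{align}
\frac{I_\perp}{I_\parallel}=\frac74+\frac{15}{2}\Big(\Delta a_\tau+\frac{13\alpha}{72\pi}\Big),\qquad
\mathcal A=\frac{3}{11}+\frac{240}{121}\Big(\Delta a_\tau+\frac{13\alpha}{72\pi}\Big),
\label{eq:sumrule}
\end{align}
up to terms of second order in $\alpha$ and $F_{2,3}$. Replacing $-2\cos2\varphi$ by $2\sin2\varphi$ in Eq.~\eqref{eq:Adef} gives $\frac{30}{11}F_3$ at tree level.

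The coefficient of $F_2$ can be checked against the constant-field action with an anomalous moment~\cite{Dittrich}. To first order in $F_2$, its proper-time integrand is $ab\cosh(\lambda a)\cos(\lambda b)/(\sinh a\sin b)$, with $\lambda=1+F_2$ and $a,b$ the scaled magnetic and electric eigenvalues. The quartic terms are $-\frac1{45}[(a^2-b^2)^2+(7+30F_2)a^2b^2]$, in agreement with Eq.~\eqref{eq:Itree}.

Equation~\eqref{eq:sumrule} shows that QED loops act on $\mathcal A$ like a dipole of size $13\alpha/72\pi=4.19\times10^{-4}$, whereas the Schwinger term is $\alpha/2\pi=1.16\times10^{-3}$. A tree-level fit that identified $F_2$ with the full $a_\tau$ would be low by $7.4\times10^{-4}$. This gives an exact answer, for this observable, to the question of interpretation studied in Ref.~\cite{Dittmaier}.

The sum rule is saturated at a $Z$ factory. Using $n_0\simeq2\ln(4/\delta)-2$ at small $\delta$, the region $s>0.1M_Z^2$ carries about $10^{-3}$ of $I_\perp+I_\parallel$ and can be added at tree level. At the STCF and Belle~II the inaccessible tail is not small. There the $s$-dependent correction is needed, and it follows from the QCD calculation of Ref.~\cite{Jikia} with $C_F\alpha_s\to\alpha$.

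\section{Dipole-moment constraints at lepton colliders}

By Eq.~\eqref{eq:dN}, the estimators of $A_c$ and $A_s$ in Eq.~\eqref{eq:asym} have variance at most $2$ per event, and they are uncorrelated in the SM. Combining the bins of $s$ gives standard deviations $\delta F_j\le(K\mathcal J_j)^{-1/2}$, where
\begin{align}
\mathcal J_{2,3}=\int\mathrm d\beta\,\frac{\Phi_2^2}{\Phi_0}\,W_{2,3},\qquad
W_3=\frac{\beta\,n_F^2}{n_0},\qquad W_2=W_3\Big(1-\frac{n_c}{n_0}\Big)^2 .
\end{align}
For $A_P$, Eq.~\eqref{eq:real} gives a variance of at most $1$ per event and a covariance $-A_P(1+A_c)$ with the estimator of $A_c$. Its counterpart of $\mathcal J_2$ is
\begin{align}
\mathcal J_P=\int\mathrm d\beta\,\frac{\Phi_1^2}{\Phi_0}\,W_P,\qquad W_P=2W_3\Big(\frac{n_P}{n_0}\Big)^2 .
\end{align}
Let a prime denote $\partial/\partial F_2$, and combine the two estimators with weights $A_c'/2$ and $A_P'$. The combination has slope $T=A_c'^2/2+A_P'^2$. Since $|A_c'A_P'|\le T/\sqrt2$, its variance is at most $T\,[1+A_P(1+A_c)/\sqrt2]$. At the STCF $A_P(1+A_c)<0.14$, so knowledge of the $\tau$ plane replaces $\mathcal J_2$ by at least $(\mathcal J_2+\mathcal J_P)/1.1$.

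We consider the STCF at $7$~GeV with $3~\mathrm{ab}^{-1}$~\cite{Shao}, Belle~II at $10.58$~GeV with $50~\mathrm{ab}^{-1}$~\cite{Guo}, and FCC-ee at the $Z$ pole with $205~\mathrm{ab}^{-1}$~\cite{Buttazzo}. For the first two we use the full range $Y_0=-\ln\sqrt z$. At FCC-ee we require $x_i>0.01$, so that $Y_0=\ln(100\sqrt z)$. We keep $\beta\le0.9$ and adopt the efficiency $\eta=0.2$ of Ref.~\cite{Shao} throughout. Table~\ref{tab:int} lists the integrands. The trapezoidal rule applied to it gives, to about two percent,
\begin{gather}
(\mathcal J_2,\mathcal J_3)=(0.112,\,0.458)_{\rm STCF},\quad(1.38,\,3.7)_{\rm Belle\,II},\quad(43,\,72)_{\rm FCC},\notag\\
\mathcal J_P=0.109\ \ \text{(STCF)} .
\end{gather}
The remaining inputs are $K=13.9~\mathrm{fb}\times\eta\mathcal LL^2$ and $e/2m=5.55\times10^{-15}\,e\,\mathrm{cm}$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lccccccccc}
\hline\hline
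$\beta$ & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9\\ \hline
$W_3$ & 0.316 & 1.22 & 2.61 & 4.38 & 6.54 & 9.17 & 12.6 & 17.6 & 26.2\\
$W_2$ & 0.000 & 0.018 & 0.163 & 0.681 & 1.88 & 4.09 & 7.71 & 13.5 & 23.8\\
$W_P$ & 0.000 & 0.006 & 0.048 & 0.188 & 0.470 & 0.873 & 1.29 & 1.48 & 1.04\\ \hline
$\Phi_1^2/\Phi_0$, STCF & 0.974 & 0.925 & 0.842 & 0.725 & 0.574 & 0.392 & 0.193 & 0.029 & --\\
$\Phi_2^2/\Phi_0$, STCF & 0.366 & 0.339 & 0.294 & 0.233 & 0.162 & 0.089 & 0.028 & 0.001 & --\\
$\Phi_2^2/\Phi_0$, Belle II & 1.60 & 1.54 & 1.43 & 1.28 & 1.08 & 0.832 & 0.535 & 0.219 & 0.009\\
$\Phi_2^2/\Phi_0$, FCC-ee & 9.75 & 9.83 & 9.97 & 10.2 & 10.4 & 10.8 & 11.1 & 11.4 & 10.2\\ \hline\hline
\end{tabular}
\caption{Values of the closed-form functions that enter $\mathcal J_2$, $\mathcal J_3$ and $\mathcal J_P$.}
\label{tab:int}
\end{table}

Our default tagging range is $10~\mathrm{MeV}<Q_i<0.5~\mathrm{GeV}$, or $L=7.82$. It has $\langle Q_i^2\rangle\simeq0.01\,m^2$, so the quasi-real limit is adequate for the statistical errors. Refs.~\cite{Shao,Xu} assume that the direction of the recoil is resolved however small it is. To compare with them we also consider ideal tagging down to $Q^2_{\min}=m_e^2x^2/(1-x)$. Their photon distributions then give $L=\ln(Q^2_{\max}/Q^2_{\min})-1$, which is $12.9$ at the typical value $x=0.6$. We use $L=12.5$. We do not impose their cuts on $\bm q_\perp$, $\bm P_\perp$ and the $\tau$ rapidities, which the recoil asymmetries do not need. The results are shown in Table~\ref{tab:reach}.

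\begin{table}[htbp]
\centering\small
\begin{tabular}{llccc}
\hline\hline
Collider & Method & $K$ & $|\Delta a_\tau|$ & $|d_\tau|\ (e\,\mathrm{cm})$\\ \hline
STCF & Refs.~\cite{Shao,Xu} & & $5.8\times10^{-3}$ & $2.8\times10^{-16}$\\
 & $A_c,A_s$, ideal tagging & $1.30\times10^6$ & $5.2\times10^{-3}$ & $1.4\times10^{-17}$\\
 & $A_c,A_s,A_P$, ideal tagging & $1.30\times10^6$ & $3.9\times10^{-3}$ & $1.4\times10^{-17}$\\
 & $A_c,A_s$, default range & $5.1\times10^5$ & $8.4\times10^{-3}$ & $2.3\times10^{-17}$\\ \hline
Belle II & Ref.~\cite{Guo} & & $2.4\times10^{-3}$ & $1.3\times10^{-17}$\\
 & $A_c,A_s$, default range & $8.5\times10^6$ & $5.8\times10^{-4}$ & $2.0\times10^{-18}$\\ \hline
FCC-ee & Ref.~\cite{Buttazzo}, $80\%$ efficiency & & $2.8\times10^{-5}$ & $2.5\times10^{-18}$\\
 & $A_c,A_s$, default range & $3.5\times10^7$ & $5.2\times10^{-5}$ & $2.2\times10^{-19}$\\
 & the same with $\eta=0.8$ & $1.4\times10^8$ & $2.6\times10^{-5}$ & $1.1\times10^{-19}$\\ \hline\hline
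\end{tabular}
\caption{Statistical $2\sigma$ reach on the $\tau$ dipole moments. Our entries scale as $1/(L\sqrt{\eta\mathcal L})$.}
\label{tab:reach}
\end{table}

For the idealized STCF benchmark, the three asymmetries give
\begin{align}
-2.7\times10^{-3}<a_\tau<5.1\times10^{-3},\qquad |d_\tau|<1.4\times10^{-17}\,e\,\mathrm{cm}
\end{align}
at $2\sigma$. The EDM reach improves by a factor of about $20$. The MDM gain is only a factor of $1.5$, because photons with $x\simeq0.6$ are only partly polarized. For orientation, the asymmetry of Refs.~\cite{Shao,Xu} follows the polarization of the photon with the larger $k_\perp$, and on the same events it has $\mathcal J\lesssim(4/\pi^2)\mathcal J_P$. In our normalization it would reach about $8\times10^{-3}$, which is weaker than the published value. We have not traced this difference, and we compare with the published value.

At Belle~II the MDM reach is half the Schwinger term, and the two errors are four and six times smaller than those of Ref.~\cite{Guo}. That analysis uses the existing detector, while ours needs taggers. The recoil asymmetries are the more precise method for both moments once $L>1.9$, that is, once the taggers cover a factor of $2.6$ in $Q$.

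At FCC-ee the EDM reach is an order of magnitude beyond the combination of all channels in Ref.~\cite{Buttazzo}. At equal efficiency the MDM reach matches theirs without requiring an absolute cross section. The sum rule loses little of this precision. The change of variables used in Eq.~\eqref{eq:moments} gives $\int\mathrm d\beta^2\,\delta^2\{n_0,n_c\}=\{\frac{112}{225},\frac{32}{175}\}$. For constant $\Phi_0=\Phi_2=\Phi$, the estimator in Eq.~\eqref{eq:Adef} therefore has
\begin{align}
\mathrm{Var}\,\mathcal A=\frac{1}{K\Phi}\Big(\frac{45}{44}\Big)^2\Big[(2+\mathcal A^2)\frac{112}{225}-2\mathcal A\,\frac{32}{175}\Big]=\frac{0.976}{K\Phi}.
\end{align}
With $\Phi\simeq10$, Eq.~\eqref{eq:sumrule} then corresponds to $\mathcal J_2\simeq40$. The QED term $13\alpha/72\pi$ would appear at about fifteen standard deviations for $\eta=0.2$.

Like the projections they are compared with, these numbers are statistical, and we have not simulated a detector or backgrounds. They require taggers that measure the energy and azimuth of leptons scattered by a few mrad to about $0.2$~rad at the STCF and Belle~II, and by $0.2$--$11$~mrad at FCC-ee. To our knowledge such taggers are not part of the baseline designs. A constant efficiency cancels, but its dependence on the $\tau$ kinematics must be modeled. The central value also needs the finite-$Q^2$ terms, which Eq.~\eqref{eq:master} supplies at tree level, and the radiative corrections on the beam-lepton lines, which we have not computed. By Eq.~\eqref{eq:sumrule}, a relative error $\epsilon$ in $\xi_1\xi_2$ shifts $\Delta a_\tau$ by $0.14\,\epsilon$. The $\mathcal O(\alpha^2)$ term of the sum rule is also not included. Finally, projections for $e^+e^-\to\tau^+\tau^-$ at Belle~II~\cite{Crivellin,Bernreuther} are numerically stronger than ours for that machine. They refer to form factors at timelike $q^2=S_{ee}$, whereas the photons here are almost real.

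\section{Conclusions}

We have shown that the azimuthal angle between the two recoil leptons in $e^+e^-\to e^+e^-\tau^+\tau^-$ measures the $\tau$ MDM through $\cos2\varphi$ and the EDM through $\sin2\varphi$. Both effects are linear and independent of the overall normalization, and Eq.~\eqref{eq:master} gives them at any photon virtuality. With suitable taggers, the statistical reach on $d_\tau$ exceeds the previous photon-fusion projections by a factor of $12$ to $20$ at the STCF and $6$ at Belle~II, and the all-channel projection for FCC-ee by more than $10$. The reach on $\Delta a_\tau$ improves modestly at the idealized STCF and by a factor of $4$ at Belle~II, where it falls below the Schwinger term.

We have also identified a weighted asymmetry whose SM value is known analytically through $\mathcal O(\alpha)$. It measures the ratio of the two Euler--Heisenberg coefficients generated by the $\tau$, in which QED loops are equivalent to a dipole of $13\alpha/72\pi$. At a $Z$ factory this sum rule would provide the SM reference for a measurement of $\Delta a_\tau$ at the level of $5\times10^{-5}$.

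\end{document}
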